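\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Scal}{\mathrm{Scal}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Breathers for the Laplacian flow]{Breathers and Type I singularities of the $\G_2$-Laplacian flow}
\author{Claude}
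\date{Autonomous unpublished manuscript}

\begin{abstract}
This article shows that Type I singularities of the Laplacian flow of closed $\G_2$-structures need not be modelled on solitons. We construct a complete solution of bounded geometry on $\R^7$ which forms a Type I singularity at every point, and none of whose blow-up limits satisfies the soliton equation on any open set.

The solution is a shrinking breather: it is periodic up to scaling and diffeomorphism. Thus the no-breathers theorem for complete shrinking Ricci flows has no analogue for the Laplacian flow, and in the complete setting no scale-invariant quantity can be strictly monotone except on solitons. We obtain infinitely many shrinking, steady and expanding breathers, and each of the three kinds accumulates at Bryant's extremally Ricci-pinched $\G_2$-structure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

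A closed $\G_2$-structure on a 7-manifold $M$ is a closed definite 3-form $\varphi.$ It determines a Riemannian metric $g_\varphi,$ and hence a Hodge Laplacian $\Delta_\varphi.$ Bryant \cite{Bry05} proposed to search for metrics with holonomy $\G_2$ by evolving $\varphi$ under the \emph{Laplacian flow}
\begin{equation}\label{eq:Flow}
\partial_t \varphi = \Delta_\varphi \varphi .
\end{equation}
Any such programme has to deal with finite-time singularities. Lotay--Wei \cite{LotWei} established the derivative estimates and the compactness theorem needed to blow them up. The natural candidates for the limits are the \emph{Laplace solitons}, the solutions of
\begin{equation}\label{eq:Soliton}
\Delta_\varphi \varphi = \lambda \, \varphi + \mathcal{L}_X \varphi
\end{equation}
for a constant $\lambda$ and a vector field $X.$

The expectation that solitons model singularities has motivated much work on (\ref{eq:Soliton}). Lauret \cite{LauretLap} found the first shrinking solitons, which are homogeneous, and Nicolini \cite{Nic} found others. Complete inhomogeneous examples were constructed by Ball \cite{Ball} in the steady case and by Fowdar \cite{Fow} in the shrinking case. Haskins--Nordstr\"om \cite{HN} constructed asymptotically conical solitons of both kinds.

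This expectation comes from the Ricci flow, where it rests on three related facts.
\begin{itemize}
	\item There are scale-invariant monotone quantities, Perelman's entropy and reduced volume \cite{Per}, which are constant only on solitons.
	\item Every shrinking breather, that is, every solution which returns to a smaller copy of itself, is a soliton. This is due to Perelman \cite{Per} on compact manifolds and to Zhang \cite{Zhang} for complete solutions of bounded curvature. See also \cite{ChengZhang}.
	\item Blowing up a complete Type I solution about a singular point produces a shrinking soliton, by work of Naber \cite{Naber} and Enders--M\"uller--Topping \cite{EMT}.
\end{itemize}
For the Laplacian flow, Perelman's entropy satisfies an approximate monotonicity formula with error terms involving the torsion. This has been exploited by Chen \cite{Chen} and by He--Yan \cite{HeYan}. To our knowledge, it has not been decided whether any of the three statements has an exact analogue. Lauret \cite{LauretHom} found periodic orbits of the normalised bracket flow, but these represent solitons.

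\subsection{Results and methods} We show that all three statements fail for complete solutions of the Laplacian flow with bounded geometry. The terms used below are defined in \S\ref{ssect:Defs}.

\subsubsection{Breathers}

The following result appears as Theorem \ref{thm:Breathers}.

\begin{thm*}
	The Laplacian flow on $\R^7$ has infinitely many inequivalent shrinking, steady and expanding breathers whose time slices are complete, have bounded geometry, and do not satisfy (\ref{eq:Soliton}) on any non-empty open set. Breathers of each kind accumulate at Bryant's extremally Ricci-pinched $\G_2$-structure.
\end{thm*}

The flow increases the volume form wherever the torsion is non-zero \cite{Bry05}. A compact manifold therefore carries no shrinking breather, and no steady breather other than a torsion-free one. So in these two cases the theorem can only hold on a non-compact manifold.

\subsubsection{Type I singularities}

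Our main result is Theorem \ref{thm:TypeI}.

\begin{thm*}
	There is a solution $\varphi(t),$ $t \in (-\infty,0),$ of the Laplacian flow on $\R^7$ with the following properties.
	\begin{enumerate}
		\item It is complete and has a Type I singularity at $t=0.$ Its scalar curvature is everywhere comparable to $-1/|t|,$ and its injectivity radius is at least a constant multiple of $|t|^{1/2}.$
		\item No blow-up limit, taken along any sequence of points and times, is a Laplace soliton.
		\item It is discretely self-similar about a point, and the tangent flow at that point is not unique.
	\end{enumerate}
\end{thm*}

It follows that a monotone quantity with the invariance properties of Perelman's cannot characterise solitons among complete solutions, even if it is allowed to depend on a base point and a scale. This is Corollary \ref{cor:Entropy}.

We do not know whether these breathers arise as blow-up limits of flows on compact manifolds, so the corresponding question about compact Type I singularities is not settled here. The theorem shows that a positive answer would have to use more than completeness, Type I bounds and non-collapsing.

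\subsubsection{The construction}

In \S\ref{sect:Invariant} we reduce the flow, for a class of $\G_2$-structures invariant under the complex Heisenberg group, to a parabolic system for three functions $p_1, p_2, w$ of one space variable. The case $p_1 = p_2,$ $w=0$ is the ansatz of Ball \cite[\S6.2]{Ball} and Fowdar \cite{Fow} over a flat base. In rescaled variables, Lauret's solitons \cite{LauretLap} become constant solutions of the system.

In \S\ref{sect:Periodic} we show that the linearisation at each of these constant solutions has two undamped travelling waves, one in $(p_1,p_2)$ and one in $w,$ and that they travel at different speeds. A single travelling wave would only lead to another soliton. A superposition of two is periodic under a lattice in space-time, but is not stationary in any moving frame. We perturb this superposition to an exact solution by a Lyapunov--Schmidt reduction. The idea of producing a modulated wave from two interacting travelling waves is classical in bifurcation theory \cite{GSS, Rand}, but we give the argument in full.

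In \S\ref{sect:Breathers} we show that the resulting flows are breathers, and we distinguish them from solitons by means of two scalar invariants. Their singularities are studied in \S\ref{sect:TypeI}.

\section{Preliminaries}\label{sect:Prelim}

\subsection{Closed $\G_2$-structures}

We follow the conventions of \cite{Bry05}. Suppose that a real 1-form $e$ and complex 1-forms $\zeta_1, \zeta_2, \zeta_3$ form a coframe on $M.$ Put $\Omega_j = \tfrac{i}{2} \zeta_j \wedge \overline{\zeta_j}$ and $\Omega = \Omega_1 + \Omega_2 + \Omega_3.$ Then
\begin{equation}\label{eq:Standard}
\begin{aligned}
\varphi &= e \wedge \Omega + \Re \left( \zeta_1 \wedge \zeta_2 \wedge \zeta_3 \right), \\
*_\varphi \varphi &= \tfrac{1}{2} \Omega^2 - e \wedge \Im \left( \zeta_1 \wedge \zeta_2 \wedge \zeta_3 \right)
\end{aligned}
\end{equation}
are a $\G_2$-structure and its Hodge dual, and $g_\varphi = e^2 + \sum |\zeta_j|^2.$ If $\varphi$ is closed, its \emph{torsion form} is the unique 2-form $\tau$ with $d *_\varphi \varphi = \tau \wedge \varphi.$ It satisfies \cite{Bry05}
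\begin{equation}\label{eq:BryIds}
\Delta_\varphi \varphi = d \tau, \qquad \Scal(g_\varphi) = - \tfrac{1}{2} |\tau|^2 .
\end{equation}
We say that $\varphi$ has \emph{bounded geometry} if $g_\varphi$ is complete with positive injectivity radius, and $\Rm,$ $\tau$ and each of their covariant derivatives are bounded.

\subsection{Breathers and blow-up limits}\label{ssect:Defs}

If $\varphi(t)$ solves (\ref{eq:Flow}), then so does its \emph{parabolic rescaling} $K^{3/2} \varphi(t_0 + t/K),$ for any $K>0$ and any $t_0.$ Two solutions are \emph{equivalent} if they differ by a parabolic rescaling and a diffeomorphism.

\begin{definition}
	A solution $\varphi(t)$ of (\ref{eq:Flow}) defined on $(-\infty,0)$ is a \emph{shrinking breather} if there are a diffeomorphism $f$ and a constant $\Lambda \in (0,1)$ such that
	\begin{equation}\label{eq:Breather}
	f^* \varphi(\Lambda t) = \Lambda^{3/2} \varphi(t) \quad \text{for all } t.
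	\end{equation}
	A solution defined on $(0,\infty)$ is an \emph{expanding breather} if (\ref{eq:Breather}) holds with $\Lambda > 1.$ A solution defined on $\R$ is a \emph{steady breather} if $f^* \varphi(t+t_0) = \varphi(t)$ for all $t,$ for some $f$ and some $t_0>0.$
\end{definition}

\begin{definition}
	A solution defined for $t<0$ has a \emph{Type I singularity} at $t=0$ if $|\Rm| + |\nabla \tau|$ is unbounded as $t \to 0$ but is at most $C/|t|.$ A \emph{blow-up limit} is then a complete pointed smooth limit of flows
	\begin{equation}\label{eq:BlowUp}
	\left( M, \, K_j^{3/2} \varphi(t_j + t/K_j), \, x_j \right),
	\end{equation}
	where $x_j \in M,$ $t_j \to 0,$ and $K_j |t_j|$ is bounded above and below by positive constants. If $x_j = x$ and $K_j |t_j| = 1$ for all $j,$ the limit is called a \emph{tangent flow} at $x.$
\end{definition}

\subsection{The complex Heisenberg group}

Let $N = \C^3,$ with the coframe
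\begin{equation*}
\theta_1 = dz_1, \qquad \theta_2 = dz_2, \qquad \theta_3 = dz_3 - i \, \overline{z_1} \, d \overline{z_2} .
\end{equation*}
The diffeomorphisms preserving this coframe act simply transitively on $N$ and form a copy of the complex Heisenberg group. We call them \emph{translations}. For $\lambda_1, \lambda_2 > 0,$ the \emph{dilation} $z \mapsto (\lambda_1 z_1, \lambda_2 z_2, \lambda_1 \lambda_2 z_3)$ multiplies $\theta_1, \theta_2, \theta_3$ by $\lambda_1, \lambda_2, \lambda_1 \lambda_2$ respectively.

Let $\omega_j = \tfrac{i}{2} \theta_j \wedge \overline{\theta_j}$ and $\Upsilon = \theta_1 \wedge \theta_2 \wedge \theta_3.$ For a real symmetric $3 \times 3$ matrix $Y,$ let $\omega(Y) = \tfrac{i}{2} \sum Y_{jk} \, \theta_j \wedge \overline{\theta_k}.$ The equation $d \theta_3 = -i \, \overline{\theta_1} \wedge \overline{\theta_2}$ shows that $\theta_j \wedge \overline{\theta_k}$ is closed unless $j=k=3,$ and gives
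\begin{equation}\label{eq:StructN}
d \, \omega(Y) = Y_{33} \Re \Upsilon, \qquad d \Re \Upsilon = 0, \qquad d \Im \Upsilon = - 4 \, \omega_1 \wedge \omega_2 .
\end{equation}

\section{Invariant solutions of the Laplacian flow}\label{sect:Invariant}

From now on $M = \R \times N \cong \R^7.$ The coordinate on the first factor is $s,$ and a prime denotes $\partial_s.$

\subsection{The ansatz}

Let $p_1, p_2 > 0$ and $w$ be real functions of $s.$ Let $m$ be the column vector $(w,0,1)^T,$ and define
\begin{equation}\label{eq:Ansatz}
\varphi = ds \wedge \omega(Y) + e^s \Re \Upsilon, \qquad Y = \diag(p_1,p_2,0) + e^s m m^T .
\end{equation}
Since $Y_{33} = e^s,$ equation (\ref{eq:StructN}) shows that $\varphi$ is closed. Set
\begin{equation}\label{eq:Dgameta}
D = \left( \frac{e^s}{p_1 p_2} \right)^{2/3}, \qquad \gamma = \frac{D'}{2D}, \qquad \eta = \left( \frac{e^s}{p_1} \right)^{1/2} w' .
\end{equation}
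Then $\varphi$ has the form (\ref{eq:Standard}) in the coframe consisting of $D^{-1/2} ds$ and
\begin{equation*}
\zeta_1 = D^{1/4} p_1^{1/2} \theta_1, \qquad \zeta_2 = D^{1/4} p_2^{1/2} \theta_2, \qquad \zeta_3 = D^{1/4} e^{s/2} \left( \theta_3 + w \, \theta_1 \right) .
\end{equation*}
Indeed, $\Omega = D^{1/2} \omega(Y)$ and $\zeta_1 \wedge \zeta_2 \wedge \zeta_3 = e^s \Upsilon.$ Thus $\varphi$ is a closed $\G_2$-structure. Its volume form is $D^{-1/2} e^{2s} ds \wedge \omega_1 \wedge \omega_2 \wedge \omega_3.$

\begin{lem}\label{lem:Torsion}
	The torsion form of (\ref{eq:Ansatz}) is
	\begin{equation}\label{eq:Torsion}
	\tau = D^{1/2} \left( \Omega' - 2 \, \Omega + 4 \, \Omega_3 \right) = \tfrac{i}{2} D^{1/2} \sum T_{jk} \, \zeta_j \wedge \overline{\zeta_k},
	\end{equation}
	where
	\begin{equation}\label{eq:Tmatrix}
	T = \begin{pmatrix} p_1'/p_1 + \gamma - 2 & 0 & \eta \\ 0 & p_2'/p_2 + \gamma - 2 & 0 \\ \eta & 0 & 3 + \gamma \end{pmatrix} .
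	\end{equation}
\end{lem}

\begin{proof}
	Every $\theta_j \wedge \overline{\theta_k}$ has zero wedge product with $\Re \Upsilon,$ and $\Omega_1 \wedge \Omega_2 = D^{-1/2} e^s \omega_1 \wedge \omega_2.$ So (\ref{eq:Standard}) and (\ref{eq:StructN}) give
	\begin{equation*}
	d *_\varphi \varphi = ds \wedge \left( \Omega \wedge \Omega' - 4 \, \Omega_1 \wedge \Omega_2 \right) = ds \wedge \Omega \wedge \left( \Omega' - 2 \, \Omega + 4 \, \Omega_3 \right),
	\end{equation*}
	where we have used $\Omega \wedge (\Omega - 2 \Omega_3) = 2 \, \Omega_1 \wedge \Omega_2.$ The right hand side is the wedge product of $\varphi$ with $D^{1/2} ( \Omega' - 2 \Omega + 4 \Omega_3 ).$ The matrix $T$ is read off from
	\begin{equation*}
	\zeta_j' = \tfrac{1}{2} \left( p_j'/p_j + \gamma \right) \zeta_j \quad (j=1,2), \qquad \zeta_3' = \tfrac{1}{2} (1+\gamma) \, \zeta_3 + \eta \, \zeta_1 . \qedhere
	\end{equation*}
\end{proof}

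\subsection{The flow equations}

The flow preserves the form (\ref{eq:Ansatz}) after a time-dependent change of the coordinate $s.$

\begin{prop}\label{prop:System}
	Let $\tilde\varphi(t)$ be a family of $\G_2$-structures of the form (\ref{eq:Ansatz}), and let $Z = D (3+\gamma) \, \partial_s.$ Then $\partial_t \tilde\varphi = \Delta_{\tilde\varphi} \tilde\varphi - \mathcal{L}_Z \tilde\varphi$ if and only if
	\begin{equation}\label{eq:System}
	\begin{aligned}
	\partial_t p_1 &= \left( D (p_1' - 5 p_1) \right)' + 2 D e^s (w')^2, \\
	\partial_t p_2 &= \left( D (p_2' - 5 p_2) \right)', \\
	\partial_t w &= e^{-s} \left( D e^s w' \right)' .
	\end{aligned}
	\end{equation}
\end{prop}

\begin{proof}
	By (\ref{eq:Torsion}), $\tau = D \, \omega \left( Y' + (\gamma - 2) Y + 4 e^s m m^T \right).$ Also $Z \lrcorner \, \tilde\varphi = D (3+\gamma) \, \omega(Y).$ Hence $\tau - Z \lrcorner \, \tilde\varphi = \omega(W),$ where
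	\begin{align*}
	W &= D \left( Y' - 5Y + 4 e^s m m^T \right) \\
	&= D \diag(p_1' - 5p_1, \, p_2' - 5 p_2, \, 0) + D e^s (m m^T)' .
	\end{align*}
	As $W_{33} = 0,$ equations (\ref{eq:BryIds}) and (\ref{eq:StructN}) give $\Delta_{\tilde\varphi} \tilde\varphi - \mathcal{L}_Z \tilde\varphi = ds \wedge \omega(W').$ The evolution equation is therefore $\partial_t Y = W'.$ Its $(2,2)$ and $(1,3)$ entries are the last two equations of (\ref{eq:System}). Its $(1,1)$ entry is
	\begin{equation*}
	\partial_t p_1 + 2 e^s w \, \partial_t w = \left( D (p_1' - 5 p_1) \right)' + 2 \left( D e^s w w' \right)',
	\end{equation*}
	which reduces to the first equation on substituting the third. The $(1,2),$ $(2,3)$ and $(3,3)$ entries vanish on both sides.
\end{proof}

\subsection{Rescaled variables}

Fix $a \in I = [1/2, 5/2]$ and real constants $\beta_1, \beta_2.$ Put
\begin{equation*}
a_1 = a, \qquad a_2 = 1-a, \qquad \alpha = \tfrac{1}{2}(a-1), \qquad c = \tfrac{2}{3} (\beta_1 + \beta_2) .
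\end{equation*}
Introduce a new time variable $r \in \R$ by $t = e^{cr}/c$ if $c \neq 0,$ and $t = r$ if $c=0.$ Then $dt/dr = e^{cr},$ and $t$ ranges over $(-\infty,0),$ $\R$ or $(0,\infty)$ according as $c$ is negative, zero or positive. Write
\begin{equation}\label{eq:Rescaled}
p_j = \exp \left( a_j s + \beta_j r + u_j \right), \qquad w = \exp \left( \alpha s + \tfrac{1}{2} \beta_1 r \right) v,
\end{equation}
and let $E = \exp \left( - \tfrac{2}{3} (u_1 + u_2) \right).$ The functions (\ref{eq:Dgameta}) become
\begin{equation}\label{eq:DgametaResc}
D = e^{-cr} E, \qquad \gamma = - \tfrac{1}{3} (u_1' + u_2'), \qquad \eta = e^{-u_1/2} (v' + \alpha v) .
\end{equation}
The system (\ref{eq:System}) becomes the following system for $U = (u_1,u_2,v),$ in which neither $s$ nor $r$ appears explicitly:
\begin{equation}\label{eq:Auto}
\begin{aligned}
\partial_r u_j + \beta_j &= (\partial_s + a_j + u_j') \left( E \, (u_j' + a_j - 5) \right) + 2 \delta_{1j} E \eta^2, \qquad j = 1,2, \\
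\partial_r v + \tfrac{1}{2} \beta_1 v &= (\partial_s + \alpha + 1) \left( E \, (v' + \alpha v) \right) .
\end{aligned}
\end{equation}

\begin{example}\label{eg:Lauret}
	The system (\ref{eq:Auto}) is solved by $U=0$ and $\beta_j = a_j (a_j - 5),$ for which $c = \tfrac{4}{3} (a-2)(a+1).$ Let $\varphi_a$ be the corresponding $\G_2$-structure at $r=0.$ It is left-invariant on a solvable extension of the Heisenberg group. These are Lauret's solitons \cite{LauretLap}, his parameter being $a/2.$ They are shrinking for $a<2$ and expanding for $a>2.$

	For $a=2$ we have $\tau = 3 (\Omega_3 - \Omega_2)$ and
	\begin{equation*}
	d \tau = 3 \left( \varphi_2 - ds \wedge \Omega_1 \right) = \tfrac{1}{6} |\tau|^2 \varphi_2 + \tfrac{1}{6} *_{\varphi_2} (\tau \wedge \tau) .
	\end{equation*}
	So $\varphi_2$ is extremally Ricci-pinched. Up to scale, it is equivalent to Bryant's example \cite[Example 1]{Bry05}, as shown in \cite{LauretLap}.
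\end{example}

\section{Doubly periodic solutions}\label{sect:Periodic}

In this section we construct small solutions of (\ref{eq:Auto}) which are periodic under a lattice in the $(s,r)$-plane.

\subsection{The linearised system}

Let $b = a - 1/2 \in [0,2]$ and $B = 4b^2/3 \in [0,16/3].$ The linearisation of (\ref{eq:Auto}) in $U$ at the solution of Example \ref{eg:Lauret} is the operator $L$ given by
\begin{align*}
(LU)_j &= \partial_r u_j - u_j'' - (2a_j - 5) u_j' + \tfrac{2}{3} (a_j - 5) (\partial_s + a_j)(u_1 + u_2), \qquad j=1,2, \\
(LU)_3 &= \partial_r v - v'' - a v' - \tfrac{1}{4} (10 a - a^2 - 1) \, v .
\end{align*}
On multiples of $e^{i(ks + lr)}$ it acts as the block diagonal matrix $P \oplus Q,$ where, with $\mu = k^2 + i (l + 4k),$
\begin{equation}\label{eq:Symbol}
\begin{aligned}
P(a,k,l) &= \begin{pmatrix} \mu - 2ibk & 0 \\ 0 & \mu + 2ibk \end{pmatrix} + \frac{2}{3} \begin{pmatrix} (a_1 - 5)(a_1 + ik) \\ (a_2 - 5)(a_2 + ik) \end{pmatrix} \begin{pmatrix} 1 & 1 \end{pmatrix}, \\
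Q(a,k,l) &= k^2 - \tfrac{1}{4} (10a - a^2 - 1) + i (l - ak) .
\end{aligned}
\end{equation}
We have $(a_j - 5)(a_j + ik) = b^2 - \tfrac{9}{4} - \tfrac{9}{2} ik \pm b (ik - 4),$ with the upper sign for $j=1.$ It follows that
\begin{equation}\label{eq:Det}
\det P = \mu^2 + (B - 3 - 6ik) \, \mu + B k^2 - 8 i B k .
\end{equation}

The cubic $2x^3 - (3B+15) x - (5B+9)$ is negative at $x=0$ and convex for $x>0.$ It therefore has a unique positive root, which is simple. Call this root $x(a),$ and define
\begin{equation}\label{eq:Critical}
\begin{aligned}
k_1^0 &= \sqrt{x(a)^2 - 2B - 6}, & \qquad l_1^0 &= (x(a) - 1) \, k_1^0, \\
k_2^0 &= \tfrac{1}{2} \sqrt{10 a - a^2 - 1}, & l_2^0 &= a \, k_2^0 .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:Linear}
	For every $a \in I,$ the numbers (\ref{eq:Critical}) are real and positive, and the following hold.
	\begin{enumerate}
		\item The zeros of $\det P(a,\cdot,\cdot) : \R^2 \to \C$ are $0$ and $\pm (k_1^0, l_1^0).$ The zeros of $Q(a,\cdot,\cdot) : \R^2 \to \C$ are $\pm (k_2^0, l_2^0).$
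		\item These two maps are local diffeomorphisms at $(k_1^0,l_1^0)$ and $(k_2^0,l_2^0)$ respectively.
		\item The vectors $(k_1^0,l_1^0)$ and $(k_2^0,l_2^0)$ are linearly independent.
		\item At $(k_1^0, l_1^0)$ we have $P_{21} \neq 0,$ and $\kappa = - P_{22}/P_{21}$ is different from $-1$ and $1/2.$
	\end{enumerate}
\end{lem}

\begin{proof}
	The statements about $Q$ are immediate from (\ref{eq:Symbol}). If $k=0,$ then $\det P = -l^2 + i(B-3) l,$ which vanishes only for $l=0.$ If $k \neq 0,$ write $l = (x-1) k.$ Then (\ref{eq:Det}) reads
	\begin{equation*}
	\det P = k^2 \left( k^2 + 2B + 6 - x^2 \right) + i k \left( (2k^2 + B - 3) \, x - 5B - 9 \right),
	\end{equation*}
	so the zeros are given by
	\begin{equation}\label{eq:Zeros}
	k^2 + 2B + 6 - x^2 = 0, \qquad (2k^2 + B - 3) \, x - 5B - 9 = 0 .
	\end{equation}

	Suppose that $x<0.$ Then $y = 3 - B - 2k^2$ is positive and $x^2 = 12 - 2y - 3k^2.$ Hence
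	\begin{equation*}
	81 \leq (5B+9)^2 = x^2 y^2 \leq (12 - 2y) \, y^2 \leq 64,
	\end{equation*}
	which is absurd. Thus $x>0,$ and eliminating $k^2$ from (\ref{eq:Zeros}) shows that $x = x(a).$ At the point $\sqrt{2B+6},$ which is less than $5,$ the cubic takes the value $(B-3) \sqrt{2B+6} - 5B - 9 < 0.$ So $x(a)^2 > 2B+6.$ This proves (1) and the positivity of the numbers (\ref{eq:Critical}).

	The Jacobian determinant of the left hand sides of (\ref{eq:Zeros}) with respect to $(k^2,x)$ is $2k^2 + B - 3 + 4x^2.$ At the zero it equals $(5B+9)/x + 4x^2 > 0,$ which proves (2).

	Next, $x(a)^2 > 6 + \tfrac{8}{3} b^2 > (b + \tfrac{3}{2})^2 = (a+1)^2.$ Therefore $l_1^0/k_1^0 > l_2^0/k_2^0,$ which proves (3).

	Finally, $P_{21} = \tfrac{2}{3} (a_2 - 5)(a_2 + ik)$ is non-zero when $k \neq 0,$ and $(\kappa,1)^T$ spans the kernel of $P$ at $(k,l) = (k_1^0, l_1^0).$ If $\kappa = -1,$ then $\mu + 2ibk = 0,$ contradicting $\Re \mu = k^2.$ If $\kappa = 1/2,$ then the real parts of the two rows of $P \, (\kappa,1)^T = 0$ give
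	\begin{equation*}
	k^2 = 2 a_1 (5 - a_1) \geq \tfrac{9}{2}, \qquad k^2 = a_2 (5 - a_2) \leq \tfrac{9}{4},
	\end{equation*}
	again a contradiction.
\end{proof}

\subsection{Reduction to finite dimensions}\label{ssect:Reduction}

We look for $U$ as a function of the two phases
\begin{equation*}
\xi_1 = k_1 s + l_1 r, \qquad \xi_2 = k_2 s + l_2 r,
\end{equation*}
with period $2\pi$ in each. The parameter $q = (a,k_1,l_1,k_2,l_2)$ is one of the unknowns. Let
\begin{equation*}
h = \left( \det P(a,k_1,l_1), \, Q(a,k_2,l_2) \right) \in \C^2 .
\end{equation*}
By Lemma \ref{lem:Linear}(2), $(a,h)$ is a coordinate system for $q$ near the compact arc defined by (\ref{eq:Critical}), and this arc is given by $h=0.$ We let $q$ range over the compact set
\begin{equation*}
\mathcal{Q} = \left\lbrace (a,h) \mid a \in I, \ |h| \leq \rho \right\rbrace .
\end{equation*}
Here $\rho>0$ is so small that the $k_j$ and $l_j$ are positive, and parts (3) and (4) of Lemma \ref{lem:Linear} hold with $(k_j,l_j)$ in place of $(k_j^0,l_j^0).$ It will be decreased once more below. From now on $\kappa$ denotes $-P_{22}/P_{21}$ evaluated at $(a,k_1,l_1).$ The constants $C,$ and those implicit in $O(\cdot),$ are uniform over $\mathcal{Q}.$

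\subsubsection{Function spaces}

Let $\mathcal{A}$ be the Banach algebra of real functions $f = \sum_{n \in \Z^2} \hat{f}(n) e^{i n \cdot \xi}$ with
\begin{equation*}
\| f \| = \sum e^{|n|} |\hat{f}(n)| < \infty .
\end{equation*}
Its elements are real analytic, and $\| \cdot \|$ controls every $C^m$ norm. The operators $\partial_s$ and $\partial_r$ multiply $\hat{f}(n)$ by $i k(n)$ and $i l(n),$ where $k(n) = n_1 k_1 + n_2 k_2$ and $l(n) = n_1 l_1 + n_2 l_2.$ Set
\begin{equation*}
\sigma_q(n) = 1 + k(n)^2 + |l(n)|, \qquad \| f \|_q = \sum e^{|n|} \sigma_q(n) |\hat{f}(n)| .
\end{equation*}
Each of $\|f\|,$ $\|f'\|,$ $\|f''\|$ and $\|\partial_r f\|$ is at most $\|f\|_q.$ We use the same notation for the norms of triples.

Since $(k_1,l_1)$ and $(k_2,l_2)$ are linearly independent, we have
\begin{equation}\label{eq:NoSmallDiv}
\sigma_q(n) \geq |n|/C .
\end{equation}
This is the reason that no small divisors appear.

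\subsubsection{The nonlinear terms}

Let $F_1, F_2, F_3$ be the right hand sides of (\ref{eq:Auto}) with their constant and linear terms removed. They are entire functions of $(U,U',U'')$ which vanish to second order at the origin. We impose
\begin{equation}\label{eq:Beta}
\beta_j = a_j (a_j - 5) + \hat{F}_j(0), \qquad j = 1,2 .
\end{equation}
Then (\ref{eq:Auto}) takes the form
\begin{equation}\label{eq:LUN}
L U = \mathcal{N}(U), \qquad \mathcal{N}(U) = \left( F_1 - \hat{F}_1(0), \ F_2 - \hat{F}_2(0), \ F_3 - \tfrac{1}{2} \hat{F}_1(0) \, v \right) .
\end{equation}
We have $\mathcal{N}(0) = 0.$ Since $\mathcal{A}$ is a Banach algebra, we also have
\begin{equation}\label{eq:Lip}
\| \mathcal{N}(U) - \mathcal{N}(V) \| \leq C \left( \|U\|_q + \|V\|_q \right) \| U - V \|_q
\end{equation}
whenever $\|U\|_q, \|V\|_q \leq 1.$

\subsubsection{A partial inverse}

Write $P(n)$ and $Q(n)$ for the symbols (\ref{eq:Symbol}) at $(a,k(n),l(n)),$ and let $e_1, e_2$ be the standard basis of $\Z^2.$ The matrix $P(n) \oplus Q(n)$ differs from $(k(n)^2 + i \, l(n)) \, \mathrm{Id}$ by $O(\sigma_q(n)^{1/2}).$ By (\ref{eq:NoSmallDiv}), there is a finite set of $n,$ independent of $q,$ outside which this matrix has an inverse of size $O(1/\sigma_q(n)).$

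When $h=0,$ Lemma \ref{lem:Linear}(1) and (3) show that $P(n)$ is invertible unless $n \in \lbrace 0, \pm e_1 \rbrace,$ and that $Q(n) \neq 0$ unless $n = \pm e_2.$ As only finitely many $n$ are in question, the same is true throughout $\mathcal{Q}$ after decreasing $\rho.$

For $f = (f_1,f_2,f_3) \in \mathcal{A}^3,$ define $Gf = (u_1,u_2,v)$ by
\begin{align*}
(\hat{u}_1, \hat{u}_2)(n) &= \begin{cases} P(n)^{-1} (\hat{f}_1, \hat{f}_2)(n), & n \neq 0, \pm e_1, \\ \left( \hat{f}_2(n)/P_{21}(n), \, 0 \right), & n = \pm e_1, \\ (0,0), & n = 0, \end{cases} \\
\hat{v}(n) &= \begin{cases} \hat{f}_3(n)/Q(n), & n \neq \pm e_2, \\ 0, & n = \pm e_2 . \end{cases}
\end{align*}
The symbols at $n$ and $-n$ are complex conjugate, so $Gf$ is real. By the preceding paragraphs, $\| Gf \|_q \leq C \|f\|.$

The superposition of the two linear waves is
\begin{equation*}
U^\sharp = \left( 2 \Re ( \kappa e^{i \xi_1} ), \ 2 \cos \xi_1, \ 2 \cos \xi_2 \right) .
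\end{equation*}

\begin{prop}\label{prop:Reduction}
	For all sufficiently small $\eps > 0$ and all $q \in \mathcal{Q},$ the equation
	\begin{equation}\label{eq:FixedPoint}
	U = \eps \, U^\sharp + G \mathcal{N}(U)
	\end{equation}
	has a solution $U = U_{\eps,q}$ with $\| U - \eps U^\sharp \|_q \leq C \eps^2,$ such that $U, U', U'' \in \mathcal{A}^3$ depend continuously on $q.$

	Moreover, there is a continuous map $H_\eps : \mathcal{Q} \to \C^2$ with $|H_\eps| \leq C \eps$ such that $U_{\eps,q}$ solves (\ref{eq:LUN}) if and only if $h = H_\eps(a,h).$
\end{prop}

\begin{proof}
	Choose $R$ with $\| U^\sharp \|_q \leq R$ on $\mathcal{Q}.$ By (\ref{eq:Lip}), for small $\eps$ the right hand side of (\ref{eq:FixedPoint}) maps the ball $\|U\|_q \leq 2 R \eps$ to itself with Lipschitz constant at most $1/2.$ This gives the solution and the estimate.

	For continuity, let $S_q$ be the Fourier multiplier with symbol $\sigma_q.$ Then $V = S_q U$ is the fixed point of
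	\begin{equation*}
	V \mapsto \eps \, S_q U^\sharp + S_q G \, \mathcal{N}(S_q^{-1} V),
	\end{equation*}
	which is a contraction, uniformly in $q,$ of a fixed ball in $\mathcal{A}^3.$ The multipliers $S_q G$ and $\partial_s^j S_q^{-1},$ $0 \leq j \leq 2,$ have uniformly bounded symbols which are continuous in $q$ for each $n.$ By dominated convergence they are strongly continuous in $q.$ So the contraction depends continuously on $q$ for each fixed $V,$ and hence so does its fixed point. Applying $\partial_s^j S_q^{-1}$ gives the continuity of $U,$ $U'$ and $U''.$

	The first two components of $U$ and of $\mathcal{N}(U)$ have mean zero. By the definitions of $G$ and $\kappa,$ every Fourier coefficient of $LU - \mathcal{N}(U)$ therefore vanishes, except possibly that of the first component at $\pm e_1$ and that of the third at $\pm e_2.$ Write $\mathcal{N}(U) = (f_1,f_2,f_3).$ The coefficients at $e_1$ and $e_2$ are
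	\begin{equation*}
	\frac{- \eps \det P(e_1) + P_{11}(e_1) \hat{f}_2(e_1)}{P_{21}(e_1)} - \hat{f}_1(e_1) \qquad \text{and} \qquad \eps \, Q(e_2) - \hat{f}_3(e_2),
	\end{equation*}
	and those at $-e_1$ and $-e_2$ are their conjugates. So we may take
	\begin{equation*}
	H_\eps = \eps^{-1} \left( P_{11}(e_1) \hat{f}_2(e_1) - P_{21}(e_1) \hat{f}_1(e_1), \ \hat{f}_3(e_2) \right) .
	\end{equation*}
	This is $O(\eps),$ because $\| \mathcal{N}(U) \| \leq C \eps^2.$
\end{proof}

\subsection{Solving the reduced equation}

The parameter $a$ is still free. We may either prescribe it or use it to satisfy one further condition.

\begin{prop}\label{prop:Existence}
	The following hold for all sufficiently small $\eps>0.$
	\begin{enumerate}
		\item For each $a \in I$ there is a point $q = (a,h) \in \mathcal{Q}$ such that $U_{\eps,q}$ solves (\ref{eq:Auto}), with $\beta_j$ given by (\ref{eq:Beta}).
		\item Let $\Phi_\eps : \mathcal{Q} \to \R$ be continuous functions converging uniformly to $\Phi_0$ as $\eps \to 0.$ Suppose that $\Phi_0(a_-,0)$ and $\Phi_0(a_+,0)$ have opposite signs, where $a_- < a_+$ lie in $I.$ Then there is a point $q = (a,h) \in \mathcal{Q},$ with $a_- < a < a_+,$ such that $U_{\eps,q}$ solves (\ref{eq:Auto}) and $\Phi_\eps(q) = 0.$ Here the required smallness of $\eps$ depends on $a_\pm$ and the family $\Phi_\eps.$
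	\end{enumerate}
\end{prop}

\begin{proof}
	Let $\mathcal{B} \subset \C^2$ be a closed ball about the origin of radius $C \eps \leq \rho$ which contains the image of $H_\eps.$ Part (1) is Brouwer's fixed point theorem for $H_\eps(a,\cdot) : \mathcal{B} \to \mathcal{B}.$

	For (2), after changing the sign of $\Phi_\eps$ if necessary, we may assume that $\Phi_\eps(a_-,h) < 0 < \Phi_\eps(a_+,h)$ for all $h \in \mathcal{B}.$ Let $\Pi : \R \to [a_-,a_+]$ be the nearest point retraction. The map
	\begin{equation*}
	(a,h) \mapsto \left( \Pi \left( a - \Phi_\eps(a,h) \right), \, H_\eps(a,h) \right)
	\end{equation*}
	of $[a_-,a_+] \times \mathcal{B}$ to itself has a fixed point. The sign conditions exclude $a = a_\pm,$ so $\Phi_\eps$ vanishes at this point.
\end{proof}

We call a solution $U_{\eps,q}$ of (\ref{eq:Auto}) obtained in this way a \emph{two-phase wave} of amplitude $\eps.$ By (\ref{eq:Beta}), for every $q \in \mathcal{Q}$ we have
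\begin{equation}\label{eq:c}
c = \tfrac{4}{3} (a-2)(a+1) + O(\eps^2) .
\end{equation}

\section{Breathers}\label{sect:Breathers}

Let $U$ be a two-phase wave of small amplitude, and let $\tilde\varphi_r$ be the $\G_2$-structure that it defines at time $r$ through (\ref{eq:Ansatz}) and (\ref{eq:Rescaled}). Let $\chi_r : \R \to \R$ be the solution of
\begin{equation}\label{eq:Chi}
\partial_r \chi_r(s) = \left( E \, (3+\gamma) \right) (\chi_r(s), r), \qquad \chi_0(s) = s .
\end{equation}
The function $E \, (3+\gamma)$ is smooth and bounded, so $\chi_r$ is a diffeomorphism for every $r \in \R.$ We let it act on the first factor of $M.$ Since $dt = e^{cr} dr,$ it is the flow of the vector field $Z$ of Proposition \ref{prop:System}. Hence
\begin{equation}\label{eq:TheFlow}
\varphi(t(r)) = \chi_r^* \, \tilde\varphi_r
\end{equation}
is a solution of the Laplacian flow.

\subsection{Discrete self-similarity}

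The wave $U$ is periodic under
\begin{equation*}
\Gamma = \left\lbrace (s_0,r_0) \in \R^2 \mid k_j s_0 + l_j r_0 \in 2 \pi \Z, \ j = 1,2 \right\rbrace,
\end{equation*}
which is a lattice of rank two.

\begin{prop}\label{prop:Periodic}
	For each $(s_0,r_0) \in \Gamma$ there is a diffeomorphism $f$ of $M$ with
	\begin{equation}\label{eq:Periodic}
	f^* \varphi(t(r+r_0)) = e^{3 c r_0/2} \, \varphi(t(r)) \quad \text{for all } r .
	\end{equation}
	If $\chi_{r_0}(0) = s_0,$ then $f$ fixes the origin $o$ of $M.$ In particular, $\varphi(t)$ is a shrinking, steady or expanding breather according as $c$ is negative, zero or positive.
\end{prop}

\begin{proof}
	Let $\Psi$ be the diffeomorphism of $M$ which acts by $s \mapsto s + s_0$ on $\R,$ and on $N$ by the dilation with
	\begin{equation*}
	\lambda_1^2 = e^{\beta_2 r_0 - a_1 s_0}, \qquad \lambda_2^2 = e^{\beta_1 r_0 - a_2 s_0} .
	\end{equation*}
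	By (\ref{eq:Rescaled}), translation by $(s_0,r_0)$ multiplies $p_j$ by $e^{a_j s_0 + \beta_j r_0}$ and $w$ by $\lambda_2.$ Combined with the dilation, it therefore multiplies $\theta_3 + w \theta_1$ by $\lambda_1 \lambda_2$ and $\Upsilon$ by $(\lambda_1 \lambda_2)^2.$ Now
	\begin{equation*}
	e^{a_1 s_0 + \beta_1 r_0} \lambda_1^2 = e^{a_2 s_0 + \beta_2 r_0} \lambda_2^2 = e^{s_0} (\lambda_1 \lambda_2)^2 = e^{(\beta_1 + \beta_2) r_0},
	\end{equation*}
	so every term of (\ref{eq:Ansatz}) is multiplied by the same factor:
	\begin{equation}\label{eq:PsiPeriodic}
	\Psi^* \tilde\varphi_{r+r_0} = e^{3 c r_0/2} \, \tilde\varphi_r .
	\end{equation}

	Translation by $(s_0,r_0)$ also permutes the solutions of the differential equation in (\ref{eq:Chi}). Thus $f = \chi_{r_0}^{-1} \circ \Psi$ satisfies $\chi_{r+r_0} \circ f = \Psi \circ \chi_r$ for all $r,$ and (\ref{eq:Periodic}) follows. Dilations fix the origin of $N,$ which gives the statement about $o.$ For the last statement, choose a lattice vector with $r_0 > 0.$
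\end{proof}

\begin{prop}\label{prop:Bounded}
	The $\G_2$-structures $e^{-3cr/2} \varphi(t(r))$ have bounded geometry, uniformly in $r.$ For small $\eps,$ their scalar curvature is everywhere at most $-1.$
\end{prop}

\begin{proof}
	By (\ref{eq:PsiPeriodic}) and invariance under the translations of $N,$ every pointed manifold $(M, e^{-3cr/2} \tilde\varphi_r, (s,z))$ is isomorphic to one for which $z=0$ and $(s,r)$ lies in a fixed compact fundamental domain for $\Gamma.$ By compactness, the curvature, the torsion and each of their derivatives are uniformly bounded. For the same reason, there is a $\delta>0$ such that the exponential map at every point is defined, and is an embedding, on the ball of radius $\delta.$ This gives completeness and the injectivity radius bound.

	By Lemma \ref{lem:Torsion}, the rescaled torsion satisfies $|\tau|^2 \geq E \, (3+\gamma)^2 = 9 + O(\eps).$ The last statement now follows from (\ref{eq:BryIds}).
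\end{proof}

\subsection{Two scalar invariants}

A soliton vector field need not, a priori, respect the product structure of $M.$ To exclude it, we show that $\gamma$ and $\eta^2$ are intrinsic. Let $\eps$ be small.

\begin{lem}\label{lem:Invariants}
	For each $r,$ the torsion of $\tilde\varphi_r$ satisfies $\tau^3 \neq 0$ on a dense open subset of $M.$ On this set, let $\nu$ be the unit vector field dual to $*\tau^3/|\tau^3|.$ Then $\dv \nu \neq 0$ and
	\begin{equation}\label{eq:Invariants}
	\gamma = \frac{2 \, \nu(\dv \nu)}{(\dv \nu)^2}, \qquad \eta^2 = \frac{\left| [ \mathcal{L}_\nu g, \tau ] \right|^2}{4 \, (\dv \nu)^4},
	\end{equation}
	where $\mathcal{L}_\nu g$ and $\tau$ are regarded as endomorphisms of $TM.$
\end{lem}

\begin{proof}
	By Lemma \ref{lem:Torsion}, $\tau^3 = 6 D^{3/2} \det T \; \Omega_1 \wedge \Omega_2 \wedge \Omega_3,$ and
	\begin{equation*}
	\det T = (-1 - a + u_2' + \gamma) \left( (a - 2 + u_1' + \gamma)(3+\gamma) - \eta^2 \right) .
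	\end{equation*}
	The first factor does not vanish, and $\eta^2 = O(\eps^2).$ By (\ref{eq:DgametaResc}) and Proposition \ref{prop:Reduction},
	\begin{equation*}
	u_1' + \gamma = \tfrac{1}{3} (2u_1' - u_2') = \tfrac{2}{3} \eps \Re \left( i k_1 (2\kappa - 1) e^{i \xi_1} \right) + O(\eps^2) .
	\end{equation*}
	For fixed $r$ the phase $\xi_1$ takes every value, and $\kappa \neq 1/2.$ So there is an $s$ at which $|a - 2 + u_1' + \gamma| \geq \eps/C,$ and there $\det T \neq 0.$ As $\det T$ is real analytic in $s,$ this proves the first statement.

	Where $\tau^3 \neq 0,$ we have $\nu = \pm D^{1/2} \partial_s.$ The formula for the volume form gives $\dv \nu = \pm 2 D^{1/2},$ so $\nu(\dv \nu) = D' = 2 D \gamma.$ This is the first equation of (\ref{eq:Invariants}).

	Both $\mathcal{L}_\nu g$ and $\tau$ annihilate $\nu.$ Identify $\nu^\perp$ with $\C^3$ using the $\zeta_j,$ and let $A = \diag(0,0,1).$ By (\ref{eq:Torsion}), the two endomorphisms are, up to sign, $D^{1/2} (T + 2 \, \mathrm{Id} - 4A)$ and $i D^{1/2} T.$ Their commutator is $\pm 4 i D \, [A,T],$ whose squared norm as a real endomorphism is $64 D^2 \eta^2.$
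\end{proof}

The right hand sides of (\ref{eq:Invariants}) make sense for any closed $\G_2$-structure on the set where $\tau^3$ and $\dv \nu$ are non-zero. They are natural under diffeomorphisms and are unchanged by constant rescalings.

\begin{prop}\label{prop:NotSoliton}
	No time slice of the flow (\ref{eq:TheFlow}) satisfies (\ref{eq:Soliton}) on a non-empty open set, for any $\lambda$ and $X.$
\end{prop}

\begin{proof}
	By (\ref{eq:DgametaResc}) and Proposition \ref{prop:Reduction},
	\begin{equation}\label{eq:Expansion}
	\begin{aligned}
	\gamma &= - \tfrac{2}{3} \eps \Re \left( i k_1 (\kappa + 1) e^{i \xi_1} \right) + O(\eps^2), \\
	\eta &= 2 \eps \Re \left( (\alpha + i k_2) e^{i \xi_2} \right) + O(\eps^2),
	\end{aligned}
	\end{equation}
	with errors measured in $\mathcal{A},$ and hence in $C^1.$ Since $\kappa \neq -1$ and $(\xi_1,\xi_2)$ are coordinates on the $(s,r)$-plane, $d\gamma \wedge d\eta$ is not identically zero. Therefore the real analytic 2-form $\Theta = d \gamma \wedge d(\eta^2)$ on this plane is not identically zero, and it does not vanish to infinite order at any point.

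	We pull $\gamma,$ $\eta^2$ and $\Theta$ back to the space-time of $\varphi(t)$ by the submersion $(s,z,t(r)) \mapsto (\chi_r(s), r).$ The pullback of $\Theta$ again vanishes to infinite order nowhere.

	Suppose that $\varphi(t_0)$ satisfies (\ref{eq:Soliton}) on an open set. Choose a point $y$ of this set at which $\tau^3 \neq 0.$ Let $\ell(t) = 1 + \tfrac{2}{3} \lambda (t-t_0),$ and let $f_t$ be the local flow of $X/\ell(t)$ with $f_{t_0} = \mathrm{id}.$ Then
	\begin{equation*}
	\psi(t) = \ell(t)^{3/2} f_t^* \varphi(t_0)
	\end{equation*}
	solves (\ref{eq:Flow}) near $(y,t_0).$ The two invariants (\ref{eq:Invariants}) of $\psi(t)$ are the pullbacks under $f_t$ of those of $\varphi(t_0),$ which depend only on $s.$ So both are functions of the single space-time function $s \circ f_t,$ and the wedge product of their differentials vanishes identically.

	The solutions $\varphi$ and $\psi$ agree at $t=t_0$ near $y.$ Differentiating (\ref{eq:Flow}) repeatedly expresses all of their time derivatives at $t_0$ in terms of this common value. Hence they agree to infinite order at $(y,t_0).$ It follows that $\Theta$ vanishes to infinite order at $(y,t_0),$ which is a contradiction.
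\end{proof}

\subsection{Existence}

\begin{thm}\label{thm:Breathers}
	There are infinitely many inequivalent shrinking, steady and expanding breathers on $\R^7$ whose time slices have bounded geometry and do not satisfy (\ref{eq:Soliton}) on any non-empty open set. For each of the three kinds, there is a sequence of time slices of such breathers converging smoothly on compact sets to the extremally Ricci-pinched structure $\varphi_2.$
\end{thm}

\begin{proof}
	By Propositions \ref{prop:Periodic}, \ref{prop:Bounded} and \ref{prop:NotSoliton}, every two-phase wave of small amplitude gives a breather with the stated properties. Its kind is determined by the sign of $c.$

	Let $0 < \delta \leq 1/2,$ and let $\eps$ be small in terms of $\delta.$ By (\ref{eq:c}), Proposition \ref{prop:Existence}(1) gives a wave with $c<0$ when $a = 2 - \delta,$ and a wave with $c>0$ when $a = 2+\delta.$ Proposition \ref{prop:Existence}(2), applied to $\Phi_\eps = c$ and $a_\pm = 2 \pm \delta,$ gives a wave with $c=0.$ As $\delta$ and $\eps$ tend to zero, the slices at $r=0$ converge to $\varphi_2$ in all three cases.

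	By Lemma \ref{lem:Invariants}, the supremum of $\eta^2$ over space-time depends only on the equivalence class of the flow. By (\ref{eq:Expansion}), it lies between $\eps^2/C$ and $C \eps^2.$ So each of the three sequences contains infinitely many equivalence classes.
\end{proof}

\section{Type I singularities}\label{sect:TypeI}

We now use the free parameter $a$ to make the diffeomorphism of a shrinking breather fix a point.

\begin{thm}\label{thm:TypeI}
	There is a complete solution $\varphi(t),$ $t \in (-\infty,0),$ of the Laplacian flow of closed $\G_2$-structures on $\R^7$ with the following properties.
	\begin{enumerate}
		\item For some constant $C,$ at every point and time,
		\begin{equation*}
		|\Rm| + |\nabla \tau| \leq \frac{C}{|t|}, \qquad \Scal \leq - \frac{1}{C |t|}, \qquad \operatorname{inj} \geq \frac{|t|^{1/2}}{C} .
		\end{equation*}
		\item Every sequence (\ref{eq:BlowUp}) has a convergent subsequence, and every blow-up limit is equivalent to $\varphi(t).$ No time slice of a blow-up limit satisfies (\ref{eq:Soliton}) on a non-empty open set.
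		\item Equation (\ref{eq:Breather}) holds for some $\Lambda \in (0,1)$ and a diffeomorphism $f$ fixing the origin $o.$ The tangent flows at $o$ are not all isomorphic as pointed flows.
	\end{enumerate}
\end{thm}

\begin{proof}
	Equation (\ref{eq:Chi}) makes sense for every $U_{\eps,q},$ whether or not it solves (\ref{eq:Auto}), and its right hand side is $3 + O(\eps).$ So for small $\eps$ there is a unique $r_0>0$ with
	\begin{equation*}
	k_2 \, \chi_{r_0}(0) + l_2 r_0 = 2 \pi,
	\end{equation*}
	and it depends continuously on $q.$ Define
	\begin{equation*}
	\Phi_\eps(q) = k_1 \, \chi_{r_0}(0) + l_1 r_0 - 4 \pi .
	\end{equation*}
	As $\eps \to 0,$ this converges uniformly to $\Phi_0 = 2\pi (3k_1 + l_1)/(3k_2 + l_2) - 4\pi.$ By (\ref{eq:Critical}),
	\begin{equation*}
	\Phi_0(a,0) = 2 \pi \left( \frac{(x(a)+2) \, k_1^0}{(a+3) \, k_2^0} - 2 \right) .
	\end{equation*}

	At $a = 1/2$ we have $B=0,$ $x(a)=3,$ $k_1^0 = \sqrt{3}$ and $k_2^0 = \sqrt{15}/4.$ The quotient is then $40/(7\sqrt{5}) > 2.$ At $a=2$ we have $B=3,$ and the cubic $2x^3 - 24x - 24$ is positive at $x=4.$ So $x(a)<4$ and $k_1^0 < 2,$ while $k_2^0 = \sqrt{15}/2.$ The quotient is then less than $24/(5 \sqrt{15}) < 2.$

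	We may therefore apply Proposition \ref{prop:Existence}(2) with $a_- = 1/2$ and some $a_+ < 2$ close to $2.$ For small $\eps$ we obtain a two-phase wave with $(\chi_{r_0}(0), r_0) \in \Gamma,$ and $c<0$ by (\ref{eq:c}). Let $\varphi(t)$ be the flow (\ref{eq:TheFlow}). By Proposition \ref{prop:Periodic}, it satisfies (\ref{eq:Breather}) with $\Lambda = e^{cr_0} < 1$ and $f(o) = o.$ Since $e^{cr} = |c| \, |t|,$ part (1) follows from Proposition \ref{prop:Bounded}.

	For (2), recall that the symmetries (\ref{eq:Periodic}) act on the $(s,r)$-plane of $\tilde\varphi$ as the lattice $\Gamma.$ Together with the translations of $N,$ they therefore move every point of space-time into a fixed compact subset of $M \times (-\infty,0).$ So the flow (\ref{eq:BlowUp}) is isomorphic to a pointed flow
	\begin{equation*}
	\left( M, \, \bar{K}_j^{3/2} \varphi(\bar{t}_j + t/\bar{K}_j), \, \bar{x}_j \right),
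	\end{equation*}
	with $(\bar{x}_j, \bar{t}_j)$ in this compact set and $\bar{K}_j |\bar{t}_j| = K_j |t_j|.$ Along a subsequence, $(\bar{x}_j, \bar{t}_j)$ converges and $\bar{K}_j$ converges to a positive number. The limit is a parabolic rescaling of $\varphi(t).$ Complete pointed limits are unique up to isomorphism, so every blow-up limit is of this form. The last statement of (2) follows from Proposition \ref{prop:NotSoliton}.

	It remains to compare tangent flows. Fix $\bar{t} < 0$ and take $t_j = \Lambda^j \bar{t}.$ Since $f$ fixes $o,$ the rescalings about $(o,t_j)$ with $K_j = 1/|t_j|$ are all isomorphic as pointed flows. So there is a tangent flow at $o$ whose slice at time zero is $(M, |\bar{t}|^{-3/2} \varphi(\bar{t}), o).$

	By Lemma \ref{lem:Invariants} and continuity, the value of $\eta^2$ at $o$ is an invariant of this pointed slice. If $\bar{t} = t(r),$ it equals $\eta(\chi_r(0), r)^2.$ As $r$ runs from $0$ to $r_0,$ the phase $\xi_2$ at $(\chi_r(0),r)$ runs through a full period, so $\eta$ changes sign by (\ref{eq:Expansion}). The invariant therefore vanishes for some tangent flows and not for others.
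\end{proof}

\subsection{Monotone quantities}

Perelman's entropy depends on a metric and a scale, and his reduced volume also involves a base point. We allow both kinds of dependence.

\begin{cor}\label{cor:Entropy}
	Let $\mathcal{W}(\varphi, y, \vartheta)$ be a real number assigned to each closed $\G_2$-structure $\varphi$ of bounded geometry on $\R^7,$ each point $y$ and each $\vartheta > 0.$ Suppose that
	\begin{equation*}
	\mathcal{W}(f^* \varphi, y, \vartheta) = \mathcal{W}(\varphi, f(y), \vartheta), \qquad \mathcal{W}(K^{3/2} \varphi, y, K \vartheta) = \mathcal{W}(\varphi, y, \vartheta)
	\end{equation*}
	for all diffeomorphisms $f$ and all $K>0.$ Suppose also that $t \mapsto \mathcal{W}(\varphi(t), y, -t)$ is monotone along every solution of bounded geometry with a Type I singularity at $t=0.$ Then, for some $y,$ this function is constant along such a solution none of whose time slices is a Laplace soliton.
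\end{cor}

\begin{proof}
	Take the solution of Theorem \ref{thm:TypeI} and $y=o.$ By (\ref{eq:Breather}),
	\begin{equation*}
	\mathcal{W}(\varphi(\Lambda t), o, -\Lambda t) = \mathcal{W}(\Lambda^{3/2} \varphi(t), o, -\Lambda t) = \mathcal{W}(\varphi(t), o, -t) .
	\end{equation*}
	A monotone function which is periodic in $\log |t|$ is constant.
\end{proof}

\end{document}
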